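\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\Vert#1\right\Vert}
\newcommand\av[1]{\left\langle#1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\Nus}{\mathrm{Nu}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the optimal constants in energy-constrained wall-to-wall heat transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
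\maketitle

\begin{abstract}
We study how much heat an incompressible flow of root-mean-square speed $\Pe$ can carry between two parallel isothermal walls. Hassanzadeh, Chini and Doering \cite{HCD} found steady planar rolls with Nusselt number $\Nus\approx 3\Pe/16$, whereas the known upper bound is $1+\Pe/2$. Doering and Tobasco \cite{DT} proved that linear growth is the correct order, but the optimal prefactor was left open. We determine it in every dimension, for steady and for time-dependent flows. Every steady planar flow satisfies $\Nus\leq 5/4+3\Pe/16$, so rolls are globally optimal in that class up to an additive constant. For time-periodic planar flows and for steady flows in dimension at least three the optimal prefactor is $1/2$. In dimension at least three we also show that the gap to $\Pe/2$ is exactly of order $\Pe^{2/3}$. The planar bound is proved with a test function that depends nonlinearly on the stream function and the symmetrized temperature.
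\end{abstract}

\section{Introduction}

Let $d\geq2$, $\Gamma>0$ and let $\Omega:=(\R/\Gamma\Z)^{d-1}\times(0,1)$ be a horizontally periodic layer with coordinates $(x,z)$. A velocity field $u=(u_h,w)$, with horizontal part $u_h$ and vertical component $w$, determines a temperature $T$ through
\begin{equation}\label{eq:heat}
\partial_tT+u\cdot\nabla T=\Delta T,\qquad T_{|z=0}=1,\qquad T_{|z=1}=0.
\end{equation}
The initial datum has no influence on long-time averages, and we take it to be $1-z$. We write
\[
\av{f}:=\Gamma^{1-d}\int_\Omega f\:dx\:dz,\qquad \norm{f}:=\av{\abs{f}^2}^{\frac12},\qquad [f]_\tau:=\frac1\tau\int_0^\tau\av{f}\:dt.
\]

\begin{definition}\label{def:flow}
A flow is a measurable field $u:(0,\infty)\times\Omega\to\R^d$, bounded on bounded time intervals, that is divergence-free and tangent to the walls in the sense that $\av{u(t)\cdot\nabla\phi}=0$ for all $\phi\in H^1(\Omega)$ and almost all $t$. It is admissible for the P\'eclet number $\Pe>0$ if
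\begin{equation}\label{eq:energy}
\limsup_{\tau\to\infty}\big[\abs{u}^2\big]_\tau\leq\Pe^2.
\end{equation}
Its Nusselt number is the mean vertical heat flux
\[
\Nus(u):=1+\limsup_{\tau\to\infty}[wT]_\tau.
\]
\end{definition}

The facts about \eqref{eq:heat} that we use are collected in Appendix \ref{sec:weak}. In particular $0\leq T\leq1$. The energy-constrained wall-to-wall problem, posed by Hassanzadeh, Chini and Doering \cite{HCD}, asks for the following quantities.

\begin{definition}\label{def:optimal}
We denote by $N_d(\Pe)$ the supremum of $\Nus(u)$ over all admissible flows, and by $N_d^{st}(\Pe)$ the supremum over those that do not depend on time.
\end{definition}

\subsection{Upper bounds}

Since $\av{w}=0$ and $\abs{T-1/2}\leq1/2$, one has $\av{wT}=\av{w(T-1/2)}\leq\norm{u}/2$. Hence
\begin{equation}\label{eq:classical}
N_d^{st}(\Pe)\leq N_d(\Pe)\leq1+\frac{\Pe}{2}.
\end{equation}
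This bound is from \cite{HCD}. The same paper solves the Euler--Lagrange equations of the steady planar problem numerically and by matched asymptotics. The best solutions found there are rolls of width proportional to $\Pe^{-1/2}$, with $\Nus\approx\frac3{16}\Pe$. Doering and Tobasco \cite{DT} proved rigorously that the optimal transport is of order $\Pe$.

These results leave a factor $8/3$ undecided. The optimization problem is not concave, so a solution of the Euler--Lagrange equations need not be a global maximizer. It was also not known whether time dependence or a third dimension changes the optimum at leading order.

Our first result shows that \eqref{eq:classical} overestimates the transport of steady planar flows by the full factor $8/3$.

\begin{theorem}\label{thm:planar}
Let $d=2$ and $\Gamma,\Pe>0$. Every steady admissible flow satisfies
\begin{equation}\label{eq:planar}
\Nus(u)\leq\frac54+\frac3{16}\Pe.
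\end{equation}
If $\av{u_h}=0$, then $5/4$ can be replaced by $1$.
\end{theorem}

For general flows we improve \eqref{eq:classical} at second order.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that for all $d\geq2$, $\Gamma>0$ and $\Pe\geq1$
\begin{equation}\label{eq:general}
N_d(\Pe)\leq1+\frac{\Pe}{2}-c\,\Pe^{\frac23}.
\end{equation}
\end{theorem}

\subsection{Sharpness}

The following lower bounds show that both prefactors are optimal.

\begin{theorem}\label{thm:sharp}
For every $\Gamma>0$ there is a constant $C$ such that for all $\Pe\geq1$
\begin{enumerate}[(i)]
\item\label{itm:rolls} $N_2^{st}(\Pe)\geq\frac3{16}\Pe-\frac{9\pi^2}{16\Gamma^2}$,
\item\label{itm:pipes} $N_d^{st}(\Pe)\geq\frac12\Pe-C\,\Pe^{2/3}$ for every $d\geq3$,
\item\label{itm:periodic} $N_2(\Pe)\geq\frac12\Pe-C\,\Pe^{17/18}$, and time-periodic flows suffice for this.
\end{enumerate}
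\end{theorem}

Together the three theorems give the prefactor in all cases.

\begin{corollary}\label{cor:limits}
For every $\Gamma>0$ there holds
\[
\lim_{\Pe\to\infty}\frac{N^{st}_d(\Pe)}{\Pe}=\begin{cases}3/16,&d=2,\\ 1/2,&d\geq3,\end{cases}
\qquad\quad
\lim_{\Pe\to\infty}\frac{N_d(\Pe)}{\Pe}=\frac12,\quad d\geq2.
\]
For $d\geq3$ and large $\Pe$, both $\Pe/2-N_d(\Pe)$ and $\Pe/2-N^{st}_d(\Pe)$ lie between two positive multiples of $\Pe^{2/3}$.
\end{corollary}

\begin{remark}\label{rem:intro}
a) In the plane, time dependence thus raises the optimal transport by the factor $8/3$. In higher dimensions it changes neither the leading term nor the order of the correction.

b) Theorem \ref{thm:sharp} and Corollary \ref{cor:limits} remain true if only smooth flows vanishing near the walls are allowed, see Appendix \ref{sec:smooth}. In particular they hold under no-slip conditions.

c) The steady planar problem is conformally invariant if the stream function and the temperature are transformed as scalars. A smooth bounded doubly connected domain $G\subset\R^2$ is conformally equivalent to $\Omega$, where $\Gamma$ is the capacity between its two boundary curves. If these curves are held at temperatures $1$ and $0$, then Theorem \ref{thm:planar} bounds the total heat flux of any steady flow by $\frac54\Gamma+\frac3{16}\sqrt\Gamma\norm{u}_{L^2(G)}$. By Theorem \ref{thm:sharp} \ref{itm:rolls} the coefficient $\frac3{16}\sqrt\Gamma$ is optimal for every such $G$.
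\end{remark}

\subsection{Outline of the strategy}

For a steady flow we split the temperature as $T=\eta+\zeta$, where $\eta$ is even and $\zeta$ is odd under reversal of the flow. The Nusselt number is then the flux of the divergence-free field $u\zeta-\nabla\eta$, and it can be computed with any test function having the right boundary values. In the plane $u\cdot\nabla\zeta$ is the Jacobian of the map $(\psi,\zeta)$, where $\psi$ is the stream function. In Section \ref{sec:planar} we test with a cone-shaped function of this map. The diffusive term then involves only the radial derivatives of the map, and the advective term only its angular derivative. The orthogonality of the two produces the constant $3/16$.

Theorem \ref{thm:general} is proved in Section \ref{sec:general}. Near equality in \eqref{eq:classical} forces the fluid to consist of hot parts moving straight up and cold parts moving straight down. These parts have to be narrow, since they must turn around at the walls with little horizontal energy. They also have to be wide, since they must exchange little heat in the bulk. The two requirements together give the exponent $2/3$.

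Section \ref{sec:sharp} contains the constructions. The rolls are treated in Section \ref{sec:rolls} by an explicit computation. To reach the prefactor $1/2$ we use such rolls only in two thin layers at the walls, where they heat or cool the fluid, and we cross the bulk in much wider streams. In three dimensions the streams are joined to the wall layers by two interlaced trees of pipes, see Section \ref{sec:pipes}. In the plane we run the streams and the rolls alternately, see Section \ref{sec:periodic}. Both cases rely on two estimates proved in Section \ref{sec:tools}.

\subsection{Background and related results}

The wall-to-wall problem has also been studied under a constraint on $\norm{\nabla u}$, which is the relevant one for Rayleigh--B\'enard convection. There the optimal order is $\norm{\nabla u}^{2/3}$. Tobasco and Doering \cite{TD,DT} reached it up to a logarithm with planar branching flows, and Kumar \cite{Kumar} removed the logarithm in three dimensions. The idea that hot and cold pipes can branch past each other in space, but not in the plane, is from \cite{Kumar}. Numerical optimizers are described in \cite{MKS,STD}. For the related problem of cooling a fluid with internal sources we refer to \cite{MDTY,IV,SFT} and, for bounds under an energy constraint in the plane, to the recent work \cite{BF}.

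Several of our tools are known. The splitting $T=\eta+\zeta$ goes back to the theory of effective diffusivity \cite{FP}. It was applied to the present problem in \cite{TD,DT}, and inequality \eqref{eq:thomson} is a special case of the variational principle of these papers. The pointwise inequality behind \eqref{eq:classical} follows from the convex hull inequalities that Gebhard \cite{Gebhard} uses to bound energy-constrained mixing times. Our lower bound on the defect in that inequality combines the Modica--Mortola estimate \cite{MM} with an interpolation argument of the kind used for branched microstructures by Kohn and M\"uller \cite{KM} and Choksi, Kohn and Otto \cite{CKO}. The cross-sections of our pipes are rearranged by shifts of rows and columns, as in the mixing schemes of \cite{Bressan,LLNMD}.

\subsection{Further questions}

For time-dependent planar flows we only show that $\Pe/2-N_2(\Pe)$ lies between multiples of $\Pe^{2/3}$ and $\Pe^{17/18}$, and we have not tried to optimize the second exponent. For steady planar flows our bounds differ by an additive constant, so they do not decide whether rolls are exact maximizers at finite $\Pe$. Finally, we do not know whether $(\Pe/2-N_3(\Pe))/\Pe^{2/3}$ converges.

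\section{Upper bound for steady planar flows}\label{sec:planar}

Throughout this section $d=2$, the flow $u$ is steady with $\norm{u}\leq\Pe$, and $T$ is the steady solution of \eqref{eq:heat}. By Appendix \ref{sec:weak} there holds $\Nus(u)=\norm{\nabla T}^2$. We write $u=(-\partial_z\psi,\partial_x\psi)$ with a Lipschitz function $\psi$ on $\Omega$ which equals $0$ on the lower wall and $\psi_1:=-\av{u_h}$ on the upper wall.

\subsection{Symmetrization}

Let $T^*$ be the steady solution associated with $-u$ and set
\[
\eta:=\frac{T+T^*}{2},\qquad\zeta:=\frac{T-T^*}{2}.
\]
Then $\eta$ has the boundary values of $T$, the function $\zeta$ vanishes on both walls, and in the weak sense
\begin{equation}\label{eq:sym}
u\cdot\nabla\zeta=\Delta\eta,\qquad u\cdot\nabla\eta=\Delta\zeta.
\end{equation}

\begin{lemma}\label{lem:sym}
There holds
\begin{equation}\label{eq:pythagoras}
\Nus(u)=\norm{\nabla\eta}^2+\norm{\nabla\zeta}^2.
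\end{equation}
Moreover, if $a\in H^1(\Omega)$ equals $1$ on the lower and $-1$ on the upper wall, then
\begin{equation}\label{eq:flux}
2\,\Nus(u)=\av{\nabla\eta\cdot\nabla a}+\av{a\,u\cdot\nabla\zeta}.
\end{equation}
\end{lemma}
\begin{proof}
Testing the first equation in \eqref{eq:sym} with $\zeta$ gives $\av{\nabla\eta\cdot\nabla\zeta}=0$, and \eqref{eq:pythagoras} follows. By the same equation the right-hand side of \eqref{eq:flux} depends only on the boundary values of $a$. We may therefore take $a=2\eta-1$. It remains to note that $\av{u\cdot\nabla\zeta}=0$ and that, by the second equation,
\[
\av{\eta\,u\cdot\nabla\zeta}=-\av{\zeta\,u\cdot\nabla\eta}=\norm{\nabla\zeta}^2.\qedhere
\]
\end{proof}

\subsection{A weighted Jacobian}

For $X\in\R^2$ let $X^\perp:=(-X_2,X_1)$ and define
\[
\alpha(X):=(1-\abs{X})_+,\qquad
B(X):=\begin{cases}\left(\frac12-\frac13\abs{X}\right)X^\perp,&\abs{X}\leq1,\\[2pt] \frac16\abs{X}^{-2}X^\perp,&\abs{X}\geq1.\end{cases}
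\]
The field $B$ is continuously differentiable and $\partial_1B_2-\partial_2B_1=\alpha$. The function $r/2-r^2/3$ takes its maximum at $r=3/4$, so that
\begin{equation}\label{eq:B}
\abs{B}\leq\frac3{16}\quad\text{on }\R^2.
\end{equation}

\begin{lemma}\label{lem:jacobian}
Let $F\in H^1(\Omega;\R^2)$ be constant on each wall and set $\beta:=\frac{16}3B(F)\cdot\partial_xF$. Then for every smooth $\chi=\chi(z)$ on $[0,1]$
\begin{equation}\label{eq:jacobian}
\av{\chi\,\alpha(F)\det\nabla F}=\frac3{16}\av{\chi'\beta}.
\end{equation}
Furthermore, almost everywhere in $\Omega$
\begin{equation}\label{eq:orthogonal}
\abs{\nabla(\alpha(F))}^2+\beta^2\leq\abs{\nabla F}^2.
\end{equation}
\end{lemma}
\begin{proof}
For smooth $F$ the chain rule gives
\[
\alpha(F)\det\nabla F=\partial_x\big(B(F)\cdot\partial_zF\big)-\partial_z\big(B(F)\cdot\partial_xF\big).
\]
We multiply by $\chi$ and integrate by parts. There are no boundary terms because $\partial_xF=0$ on the walls, and we obtain \eqref{eq:jacobian}. A general $F$ is the sum of an affine function of $z$ and an element of $H^1_0$. It is thus a limit, in $H^1$ and almost everywhere, of smooth maps with the same boundary values. Both sides of \eqref{eq:jacobian} pass to the limit since $\alpha$ and $B$ are bounded and continuous.

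Where $F\neq0$ let $n:=F/\abs{F}$. The vector $\nabla(\alpha(F))$ has length at most that of $(n\cdot\partial_xF,n\cdot\partial_zF)$, while $\abs{\beta}\leq\abs{n^\perp\cdot\partial_xF}$ by \eqref{eq:B}. This gives \eqref{eq:orthogonal} there. On $\{F=0\}$ all terms in \eqref{eq:orthogonal} vanish almost everywhere.
\end{proof}

\subsection{The test function}

We will use one cone for each wall. The next lemma estimates the function obtained by joining the two. We abbreviate $\bar z:=1-z$.

\begin{lemma}\label{lem:test}
Let $\alpha_0,\alpha_1\in H^1(\Omega)$ take values in $[0,1]$, with $\alpha_0=1$ on the lower wall and $\alpha_1=1$ on the upper wall. Then $a:=\bar z^2\alpha_0-z^2\alpha_1$ satisfies
\begin{equation}\label{eq:test}
\norm{\nabla a}^2\leq5+\av{\bar z\abs{\nabla\alpha_0}^2+z\abs{\nabla\alpha_1}^2}.
\end{equation}
If $\alpha_0=\alpha_1$, then $5$ can be replaced by $4$.
\end{lemma}
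\begin{proof}
Set $V:=\bar z^2\nabla\alpha_0-z^2\nabla\alpha_1$ and $m:=\bar z\alpha_0+z\alpha_1$. With $e_z$ the vertical unit vector we have $\nabla a=V-2me_z$, so
\[
\abs{\nabla a}^2=\abs{V}^2-4mV\cdot e_z+4m^2.
\]
By convexity $\abs{V}^2\leq\bar z^3\abs{\nabla\alpha_0}^2+z^3\abs{\nabla\alpha_1}^2$. Next,
\[
-4mV\cdot e_z=-2\bar z^3\partial_z(\alpha_0^2)+2z^3\partial_z(\alpha_1^2)-4\bar z^2z\,\alpha_1\partial_z\alpha_0+4\bar zz^2\alpha_0\partial_z\alpha_1.
\]
After integration by parts the first two terms on the right have the average $4-6\av{\bar z^2\alpha_0^2+z^2\alpha_1^2}$. The sum of the last two is at most
\[
2\bar z^2z\abs{\nabla\alpha_0}^2+2\bar zz^2\abs{\nabla\alpha_1}^2+2\bar zz.
\]
Finally $4m^2-6\bar z^2\alpha_0^2-6z^2\alpha_1^2\leq4\bar zz\,\alpha_0\alpha_1\leq4\bar zz$. Adding up we get
\[
\norm{\nabla a}^2\leq4+6\av{\bar zz}+\av{(\bar z^3+2\bar z^2z)\abs{\nabla\alpha_0}^2+(z^3+2\bar zz^2)\abs{\nabla\alpha_1}^2}.
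\]
This implies \eqref{eq:test}, because $6\av{\bar zz}=1$, $\bar z^3+2\bar z^2z=\bar z(1-z^2)$ and $z^3+2\bar zz^2=z(1-\bar z^2)$.

If $\alpha_0=\alpha_1$, then $a=(1-2z)\alpha_0$. One integration by parts now gives $\norm{\nabla a}^2=4+\av{(1-2z)^2\abs{\nabla\alpha_0}^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
If $\zeta=0$, then $\eta=1-z$ and $\Nus(u)=1$. Otherwise let
\[
p:=\left(\frac{3}{8\Pe}\right)^{\frac12},\qquad q:=\left(\frac{3\Pe}{8}\right)^{\frac12}\norm{\nabla\zeta}^{-1},
\]
and consider the maps $F^0:=(p\psi,q\zeta)$ and $F^1:=(p(\psi-\psi_1),q\zeta)$. The first vanishes on the lower wall and the second on the upper wall. For $i=0,1$ there holds
\begin{equation}\label{eq:F}
\norm{\nabla F^i}^2\leq\frac34\Pe,\qquad u\cdot\nabla\zeta=\frac{\det\nabla F^i}{pq}=\frac83\norm{\nabla\zeta}\det\nabla F^i.
\end{equation}
Let $\alpha_i:=\alpha(F^i)$, let $\beta_i$ be associated with $F^i$ as in Lemma \ref{lem:jacobian}, and define $R,A\geq0$ by
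\[
R^2:=\av{\bar z\abs{\nabla\alpha_0}^2+z\abs{\nabla\alpha_1}^2},\qquad A^2:=\av{\bar z\beta_0^2+z\beta_1^2}.
\]
Since $\nabla F^0=\nabla F^1$, we infer from \eqref{eq:orthogonal} and \eqref{eq:F} that $R^2+A^2\leq\frac34\Pe$.

We now insert $a:=\bar z^2\alpha_0-z^2\alpha_1$ into \eqref{eq:flux}. By \eqref{eq:F} and \eqref{eq:jacobian}, used with $\chi=\bar z^2$ and $\chi=-z^2$,
\[
\av{a\,u\cdot\nabla\zeta}=-\norm{\nabla\zeta}\av{\bar z\beta_0+z\beta_1}\leq\norm{\nabla\zeta}A.
\]
Lemma \ref{lem:test}, the Cauchy--Schwarz inequality and \eqref{eq:pythagoras} therefore give
\[
2\,\Nus(u)\leq\norm{\nabla\eta}\sqrt{5+R^2}+\norm{\nabla\zeta}A\leq\sqrt{\Nus(u)}\sqrt{5+\tfrac34\Pe}.
\]
This is \eqref{eq:planar}. If $\av{u_h}=0$, then $\alpha_0=\alpha_1$ and the same computation holds with $4$ in place of $5$.
\end{proof}

\section{Upper bound for general flows}\label{sec:general}

Let $u$ be an admissible flow in any dimension, with $P:=\Pe\geq1$. Constants in this section are absolute. We set
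\[
v=(v_h,v_d):=\frac uP,\qquad\rho:=2T-1,\qquad D:=2-\frac{4(\Nus(u)-1)}{P}.
\]
Theorem \ref{thm:general} amounts to the inequality $D\geq cP^{-1/3}$. We fix times $\tau_n\to\infty$ along which $[wT]_{\tau_n}\to\Nus(u)-1$, and write $[f]:=\limsup_n[f]_{\tau_n}$. From the identity
\[
\abs{v_h}^2+(v_d-\rho)^2+(1-\rho^2)=\abs{v}^2+1-2v_d\rho
\]
and \eqref{eq:energy} we obtain
\begin{equation}\label{eq:defect}
\big[\abs{v_h}^2+(v_d-\rho)^2+(1-\rho^2)\big]\leq D.
\end{equation}
All three terms are nonnegative. We also fix $\chi\in C_c^\infty(0,1)$ with $\chi\geq0$ and $\int\chi\:dz=1$.

We first bound the amount of interface between hot and cold fluid in the bulk.

\begin{lemma}\label{lem:perimeter}
The function $g:=(3\rho-\rho^3)/2$ satisfies $[\chi\abs{\nabla g}]\leq CP^{1/2}D$.
\end{lemma}
\begin{proof}
Let $q:=1-\rho^2\in[0,1]$. By \eqref{eq:chain},
\[
\frac{d}{dt}\av{\chi q}=\av{q(Pv_d\chi'+\chi'')}+2\av{\chi\abs{\nabla\rho}^2}.
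\]
The time average of the left-hand side tends to zero. As $\abs{v_d}q\leq2q+(v_d-\rho)^2$, it follows from \eqref{eq:defect} that $[\chi\abs{\nabla\rho}^2]\leq CPD$. Now $\nabla g=\frac32q\nabla\rho$ and $[\chi q^2]\leq CD$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Note that $\abs{g}\leq1$ and $\rho g\geq\rho^2$. For $\ell>0$ let $g_\ell$ be the convolution of $g$ in $x$ with the centered Gaussian of covariance $\ell^2I$. Then
\[
\abs{g_\ell}\leq1,\qquad\abs{\nabla_xg_\ell}\leq\ell^{-1},\qquad\av{\chi\abs{g-g_\ell}}\leq\ell\av{\chi\abs{\nabla g}}.
\]
For almost every $t$ and $z$, and every smooth periodic $h=h(x)$, incompressibility gives
\[
\int v_d(t,x,z)h(x)\:dx=\int_0^z\int v_h(t,x,z')\cdot\nabla h(x)\:dx\:dz'.
\]
Taking $h=g_\ell(t,\cdot,z)$ we find $\abs{\av{\chi v_dg_\ell}}\leq\ell^{-1}\av{\abs{v_h}}$. At almost every time we have
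\begin{align*}
1&\leq\av{\chi(1-\rho^2)}+\av{\chi\rho g}\\
&=\av{\chi(1-\rho^2)}+\av{\chi\rho(g-g_\ell)}+\av{\chi(\rho-v_d)g_\ell}+\av{\chi v_dg_\ell}.
\end{align*}
We average in time and use \eqref{eq:defect} and Lemma \ref{lem:perimeter} to arrive at
\[
1\leq C\big(D+\ell P^{\frac12}D+D^{\frac12}+\ell^{-1}D^{\frac12}\big).
\]
With $\ell=P^{-1/6}$ and $\delta:=P^{1/3}D$ this yields $1\leq C(\delta+\delta^{1/2})$. Hence $\delta$ is bounded below by a positive absolute constant.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. Constants $C$ may depend on $\Gamma$ only, and $a\approx b$ means $b/C\leq a\leq Cb$.

\subsection{Steady planar rolls}\label{sec:rolls}

Let $f=f(z)$ be Lipschitz with $f(0)=f(1)=0$, let $k\in\frac{2\pi}\Gamma\N$ and $U\neq0$. With $y:=x_{d-1}$ we define
\begin{equation}\label{eq:rolls}
\psi:=\frac Ukf(z)\sin ky,\qquad u^r:=(-\partial_z\psi,\partial_y\psi),\qquad\xi:=\frac2Uf(z)\cos ky,
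\end{equation}
where $u^r$ is a field in the $(y,z)$-plane. Direct computation gives
\begin{equation}\label{eq:rollidentities}
u^r\cdot\nabla\xi=(f^2)',\qquad\norm{u^r}^2=\frac{U^2Q}{2k^2},\qquad\norm{\nabla\xi}^2=\frac{2Q}{U^2},
\end{equation}
where $Q:=\int_0^1\big(k^2f^2+(f')^2\big)\:dz$.

\begin{proof}[Proof of Theorem \ref{thm:sharp} \ref{itm:rolls}]
Let $d=2$, $P:=\Pe$ and $u=u^r$, where $U$ is chosen such that $\norm{u}=P$. By \eqref{eq:sym} and \eqref{eq:rollidentities},
\[
\av{\nabla\xi\cdot\nabla\zeta}=\av{\eta\,u\cdot\nabla\xi}=-\av{f^2\partial_z\eta}=1+\av{(1-f^2)\partial_z\eta}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:pythagoras} thus imply
\begin{equation}\label{eq:thomson}
\frac1{\Nus(u)}\leq\int_0^1(1-f^2)^2\:dz+\norm{\nabla\xi}^2=\int_0^1(1-f^2)^2\:dz+\frac{Q^2}{k^2P^2}.
\end{equation}
We take $f(z):=\tanh\big(\frac P2\min\{z,1-z\}\big)$. Since $\abs{f'}=\frac P2(1-f^2)$, a change of variables shows that
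\[
\int_0^1(1-f^2)^2\:dz\leq\frac8{3P},\qquad\int_0^1(f')^2\:dz\leq\frac{2P}3.
\]
Let $k_*:=(2P/3)^{1/2}$ and let $k$ be the smallest element of $\frac{2\pi}\Gamma\N$ with $k\geq k_*$. Then
\[
\frac{Q^2}{k^2}\leq\left(k+\frac{k_*^2}k\right)^2=4k_*^2+\left(k-\frac{k_*^2}k\right)^2\leq\frac{8P}3+\frac{16\pi^2}{\Gamma^2}.
\]
Consequently $1/\Nus(u)\leq\frac{16}{3P}\big(1+\frac{3\pi^2}{\Gamma^2P}\big)$, which implies the claim.
\end{proof}

\subsection{Heating and tracking the fluid}\label{sec:tools}

In the remaining two constructions we have to show that the rising fluid is hot. We measure this by $S:=1-T$, which solves the equation in \eqref{eq:heat}, takes values in $[0,1]$ and vanishes on the lower wall. Let $\Phi:=S+S^2$, so that $S\leq\Phi\leq2S$, and write $D_t:=\partial_t+u\cdot\nabla$. The first lemma controls $S$ along a stream that is followed by a cutoff function $\varphi$.

\begin{lemma}\label{lem:tracking}
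Let $\varphi=\varphi(t,x,z)$ be Lipschitz and vanish on the upper wall. Then, in the sense of distributions in time,
\[
\frac d{dt}\av{\varphi^2\Phi}+\norm{\varphi\nabla S}^2\leq\av{\Phi D_t(\varphi^2)}+9\norm{\nabla\varphi}^2.
\]
\end{lemma}
\begin{proof}
For $\delta>0$ let $H(S):=\sqrt{S^2+\delta^2}+S^2$. On $[0,1]$ we have $H'(0)=0$, $\abs{H'}\leq3$ and $H''\geq2$. Hence \eqref{eq:chain} applies with $\phi=\varphi^2$ and gives
\[
\frac d{dt}\av{\varphi^2H(S)}\leq\av{H(S)D_t(\varphi^2)}+6\norm{\nabla\varphi}\norm{\varphi\nabla S}-2\norm{\varphi\nabla S}^2.
\]
We use Young's inequality and let $\delta\to0$.
\end{proof}

The second lemma expresses that fast rolls heat a thin layer at the wall. Let $0<s\leq1/4$ and $U\geq1/s$. By the \emph{wall rolls} of height $s$ and speed $U$ we mean the field $u^r$ in \eqref{eq:rolls} with
\[
f(z):=\min\{Uz,(1-z/s)_+\},\qquad k\approx(U/s)^{\frac12}.
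\]
Here $Q\leq k^2s+2U\leq CU$. Thus $u^r$ and $\xi$ vanish for $z>s$, and by \eqref{eq:rollidentities}
\begin{equation}\label{eq:wallrolls}
\norm{u^r}^2\leq CU^2s,\qquad\norm{\nabla\xi}^2\leq\frac CU,\qquad\abs{\xi}\leq\frac2U.
\end{equation}
We set $\sigma(z):=\frac2s(1-z/s)_+$ and let $\Omega_s:=\Omega\cap\{z<s\}$.

\begin{lemma}\label{lem:heating}
Let $\gamma=\gamma(t,x)\geq0$ be Lipschitz and independent of $y=x_{d-1}$. Assume that during some time interval the $(y,z)$-components of $u$ agree with the wall rolls on $\Omega_s\cap\{\gamma>0\}$. Then at almost every time in this interval
\begin{align*}
\frac d{dt}\av{\gamma\xi S}+\av{\gamma\sigma S}\leq{}&\frac{2s}U\norm{D_t\gamma}_{L^\infty(\Omega_s)}+\frac C{\sqrt U}\norm{1_{\Omega_s}\gamma\nabla S}\\
&+\frac{2\sqrt s}U\norm{\nabla\gamma}_{L^\infty}\norm{\nabla S}.
\end{align*}
The same holds with $-u^r$ and $-\xi$ in place of $u^r$ and $\xi$.
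\end{lemma}
\begin{proof}
Since $\xi$ depends only on $(y,z)$, we have $\gamma\,u\cdot\nabla\xi=\gamma(f^2)'$. Testing the equation for $S$ with $\gamma\xi$ therefore gives
\[
\frac d{dt}\av{\gamma\xi S}=\av{S\xi D_t\gamma}+\av{\gamma S(f^2)'}-\av{\gamma\nabla S\cdot\nabla\xi}-\av{\xi\nabla S\cdot\nabla\gamma}.
\]
The function $h:=f^2-(1-z/s)_+^2$ is bounded in modulus by $1$ and vanishes for $z\geq1/U$. Moreover $(f^2)'=h'-\sigma$. As $S=0$ on the lower wall,
\[
\av{\gamma S(f^2)'}+\av{\gamma\sigma S}=-\av{\gamma h\,\partial_zS}\leq U^{-\frac12}\norm{1_{\Omega_s}\gamma\nabla S}.
\]
The other three terms are estimated with \eqref{eq:wallrolls}.
\end{proof}

Both flows below have the symmetry
\begin{equation}\label{eq:reflection}
u_h(t,x,1-z)=-u_h(t,x,z),\qquad w(t,x,1-z)=w(t,x,z).
\end{equation}
For such a flow $T(t,x,1-z)$ is the function $S$ that belongs to $-u$. An estimate for $S$ in the rising fluid of $-u$ is thus an estimate for $T$ in the sinking fluid of $u$. We will combine the two through
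\begin{equation}\label{eq:split}
wT=w_+-w_+S-w_-T,
\end{equation}
where $w_\pm\geq0$ are the positive and negative parts of $w$.

It suffices to construct, for every large $P$, a flow with
\begin{equation}\label{eq:goal}
\limsup_{\tau\to\infty}\big[\abs{u}^2\big]_\tau\leq P^2(1+C\varepsilon),\qquad\Nus(u)\geq\frac P2-CP\varepsilon,
\end{equation}
where $\varepsilon=P^{-1/3}$ in case \ref{itm:pipes} and $\varepsilon=P^{-1/18}$ in case \ref{itm:periodic}. Indeed, for large $\Pe$ one then determines $P$ by $P^2(1+C\varepsilon)=\Pe^2$. Bounded values of $\Pe$ are covered by enlarging the constant in Theorem \ref{thm:sharp}.

\subsection{Steady flows in three dimensions}\label{sec:pipes}

\begin{proof}[Proof of Theorem \ref{thm:sharp} \ref{itm:pipes}]
We may assume $d=3$, since a three-dimensional flow can be extended constantly in further horizontal directions. Let $\varepsilon:=P^{-1/3}$ be small. We choose $\ell_0\approx\varepsilon^{1/2}$ with $\Gamma/\ell_0$ an even integer, and $M\in\N$ with $2^{-M}\approx\varepsilon^{3/2}$. For $0\leq n\leq M$ let
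\[
\ell_n:=2^{-n}\ell_0,\qquad z_n:=\tfrac14\,2^{-4n/3},\qquad\delta_n:=\min\{2^n\varepsilon,\tfrac12\},
\]
and let $s:=\varepsilon^3$, $U:=\varepsilon^{-4}$. Then $\ell_n\leq Cz_n$, $\ell_M\approx z_M\approx\varepsilon^2$, $\delta_M=1/2$ and $s<z_M/2$. Furthermore
\[
z_n\delta_n+\frac{\ell_n^2}{z_n}\leq C\varepsilon2^{-n/3},\qquad\frac{z_n}{\delta_n\ell_n^2}\leq C\big(\varepsilon^{-2}2^{-n/3}+\varepsilon^{-1}2^{2n/3}\big),
\]
and hence
\begin{equation}\label{eq:sums}
\sum_{n=0}^M\left(z_n\delta_n+\frac{\ell_n^2}{z_n}\right)\leq C\varepsilon,\qquad\sum_{n=0}^M\frac{z_n}{\delta_n\ell_n^2}\leq C\varepsilon^{-2}.
\end{equation}
We define $u$ for $z<1/2$ and extend it by \eqref{eq:reflection}.

\emph{Step 1: Pipes.} A pipe is a set whose horizontal sections are axis-parallel squares with Lipschitz center $c(z)$ and side $b(z)$. If it has flux $J$, it carries the velocity
\[
u=\frac{J}{b^2}\left(c'+\frac{b'}b(x-c),\,1\right),
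\]
which is divergence-free and tangent to its lateral boundary. For $s<z<1/2$ our flow consists of disjoint pipes, and the fluid between them is at rest.

The cells of generation $n$ are the squares $(i\ell_n,(i+1)\ell_n)\times(j\ell_n,(j+1)\ell_n)$. The core of a cell is the concentric square of side $(1-\delta_n)\ell_n$. At height $z_n$ the sections of the pipes will be these cores, and the flux through the core of cell $(i,j)$ will be $(-1)^iP\ell_n^2$. Pipes of positive flux and their cells are called hot, the others cold. On $[z_0,1/2]$ and on $[s,z_M]$ the pipes are vertical.

To pass from $z_n$ down to $z_{n+1}$ we divide $[z_{n+1},z_n]$ into five equal parts. On them we perform the following moves in descending order, each linearly in $z$.
\begin{enumerate}[(a)]
\item Every core is cut into four equal squares, each carrying a quarter of its flux. Each of these squares is moved and shrunk onto the core of the cell of generation $n+1$ that contains it. The new cells then have the signs $(-1)^{\lfloor i/2\rfloor}$.
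\item The pipes stay vertical.
\item The rows of cells with odd $j$ are shifted by $2\ell_{n+1}$ in the $x_1$-direction. The signs become $(-1)^{\lfloor i/2\rfloor+j}$.
\item The columns with $i\equiv1,2$ modulo $4$ are shifted by $\ell_{n+1}$ in the $x_2$-direction. The signs become $(-1)^{i+j}$.
\item The rows with odd $j$ are shifted by $\ell_{n+1}$ in the $x_1$-direction. The signs become $(-1)^i$, as required.
\end{enumerate}
On $[z_{n+1},z_n]$ the horizontal mean of $w^2$ is at most $P^2(1-\delta_{n+1})^{-2}\leq P^2(1+C\delta_n)$, and $\abs{u_h}\leq CP\ell_n/z_n$.

\emph{Step 2: The wall layer.} Let $w_M(x)$ be the vertical velocity on $[s,z_M]$. It has mean zero on every segment of length $2\ell_M$ in the $x_1$-direction. Therefore $\Psi(x):=\int_0^{x_1}w_M(r,x_2)\:dr$ is periodic and $\abs{\Psi}\leq CP\ell_M$. In $\Omega_s$ we set
\[
u:=\Big(-\sigma(z)\Psi(x),\ 0,\ \big(1-(1-z/s)^2\big)w_M(x)\Big)+(0,u^r),
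\]
where $u^r$ are the wall rolls of height $s$ and speed $U$ in the $(x_2,z)$-plane. This field is divergence-free. Its vertical component is $0$ at $z=0$ and $w_M$ at $z=s$, so $u$ is a flow. The contribution of $\Omega_s$ to $\norm{u}^2$ is at most $C(P^2\ell_M^2/s+P^2s+U^2s)\leq CP^2\varepsilon$. Together with Step 1 and \eqref{eq:sums} we obtain
\[
\norm{u}^2\leq P^2(1+C\varepsilon).
\]
From now on $T=1-S$ is the steady solution. By \eqref{eq:classical} we have $\norm{\nabla S}^2=\Nus(u)\leq CP$.

\emph{Step 3: A cutoff for the hot pipes.} For cells of generation $n$ that carry signs, consider the function which equals
\begin{equation}\label{eq:bump}
\min\left\{1,\frac{4\dist(x,\partial K)}{\delta_n\ell_n}\right\}
\end{equation}
on each hot cell $K$ and vanishes on the cold cells. We let $\varphi_0$ be this function at height $z_n$, and for $n=0$ also on all of $[1/4,3/4]$. During move (a) we keep $\varphi_0$ independent of $z$. It remains equal to $1$ on the hot pipes, because they stay at distance at least $\delta_n\ell_n/4$ from the boundaries of the cells of generation $n$. During (b) we interpolate linearly to the function \eqref{eq:bump} for the new cells. During (c), (d) and (e) we let $\varphi_0$ move with the cells. This creates no jumps, as $\varphi_0$ vanishes on their boundaries. On $[z_{n+1},z_n]$ the gradient of $\varphi_0$ is bounded by $C/(\delta_n\ell_n)$ and is supported on a fraction at most $C\delta_n$ of the volume.

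In $\Omega_s$ we let $\varphi_0:=\theta(x_1/\ell_M)$. Here $\theta:\R\to[0,1]$ is a fixed smooth $2$-periodic function with $\theta=1$ on $[\frac14,\frac34]$ and $\theta=0$ on $[\frac54,\frac74]$. On $[s,z_M]$ we interpolate linearly in $z$. Since $\delta_M=1/2$, the function $\varphi_0$ is $1$ on all hot pipes and $0$ on all cold pipes for $s<z<3/4$.

Finally we fix a smooth nondecreasing function $\vartheta(z)$ that equals $0$ for $z\leq1/4$ and satisfies $\vartheta(1-z)=\pi/2-\vartheta(z)$. We set
\[
\varphi:=\varphi_0\cos\vartheta,\qquad\omega:=-(\cos^2\vartheta)',
\]
with $\varphi=0$ for $z\geq3/4$. The weight $\omega$ is nonnegative, symmetric about $1/2$ and has integral $1$. By construction and \eqref{eq:sums},
\begin{equation}\label{eq:cutoff}
\norm{\nabla\varphi}^2\leq C\varepsilon^{-2},\qquad u\cdot\nabla(\varphi^2)=-\omega w_+-\sigma\Psi\,\partial_{x_1}(\varphi^2).
\end{equation}

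\emph{Step 4: The rising fluid is hot.} Let $\gamma(x_1):=\ell_M^{-1}\abs{(\theta\theta')(x_1/\ell_M)}$. Lemma \ref{lem:tracking} and \eqref{eq:cutoff} give
\begin{equation}\label{eq:tracking3}
\av{\omega w_+S}+\norm{\varphi\nabla S}^2\leq CP\ell_M\av{\gamma\sigma S}+C\varepsilon^{-2}.
\end{equation}
Where $\gamma>0$ we have $w_M=0$, so Lemma \ref{lem:heating} applies. In $\Omega_s$ there holds
\[
\gamma\leq\frac{C\varphi}{\ell_M},\qquad\abs{\nabla\gamma}\leq\frac C{\ell_M^2},\qquad\abs{D_t\gamma}\leq\frac{CP}{s\ell_M}.
\]
It follows that
\begin{align*}
P\ell_M\av{\gamma\sigma S}&\leq C\left(\frac{P^2}U+\frac P{\sqrt U}\norm{\varphi\nabla S}+\frac{P\sqrt{sP}}{U\ell_M}\right)\\
&\leq C\left(\varepsilon^{-2}+\varepsilon^{-1}\norm{\varphi\nabla S}+\varepsilon^{-1}\right).
\end{align*}
We insert this into \eqref{eq:tracking3} and absorb the middle term by Young's inequality. The result is
\[
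\av{\omega w_+S}\leq C\varepsilon^{-2}=CP\varepsilon.
\]

\emph{Step 5: Conclusion.} Steps 3 and 4 apply equally to $-u$, with hot and cold exchanged and $\theta$ shifted by $1$. In view of \eqref{eq:reflection} this gives $\av{\omega w_-T}\leq CP\varepsilon$. The horizontal mean of $wT-\partial_zT$ equals $\Nus(u)$ at almost every height, and that of $w_+$ equals $P/2$ on the support of $\omega$. By \eqref{eq:split},
\[
\Nus(u)=\av{\omega wT}+\av{\omega'T}\geq\frac P2-CP\varepsilon.
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Time-periodic flows in two dimensions}\label{sec:periodic}

\begin{proof}[Proof of Theorem \ref{thm:sharp} \ref{itm:periodic}]
Let $d=2$ and let $\varepsilon:=P^{-1/18}$ be small. We set
\[
M:=\lceil\varepsilon^{-8}\rceil,\qquad s:=\frac1M,\qquad U:=P\varepsilon^{-4},\qquad\tau:=\frac{\varepsilon s}P,
\]
and choose $\ell\approx s$ with $\Gamma/\ell$ an even integer. Note that
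\begin{equation}\label{eq:parameters}
U^2s\leq P^2,\qquad U\tau=s\varepsilon^{-3},\qquad P^{-1}\approx(\varepsilon s)^2.
\end{equation}

\emph{Step 1: The flow.} We alternate between pauses of duration $\tau$ and strokes of duration $s/P$. During a pause, $u$ consists of the wall rolls of height $s$ and speed $U$ and of their image under \eqref{eq:reflection}. In particular $u=0$ for $s<z<1-s$. During a stroke,
\[
u:=\big(-W'(z)\Psi(x),\,W(z)\Psi'(x)\big),
\]
where
\[
\Psi(x):=P\dist(x,2\ell\Z),\qquad W(z):=\min\left\{1,\frac z{\varepsilon s},\frac{1-z}{\varepsilon s}\right\}.
\]
Away from the walls a stroke lifts the columns $\Omega_+:=\{\Psi'>0\}$ by $s$ and lowers the columns $\Omega_-:=\{\Psi'<0\}$ by $s$.

We have $\norm{u}^2\leq P^2(1+2\ell^2/(\varepsilon s))$ during strokes. By \eqref{eq:wallrolls} and \eqref{eq:parameters} we have $\norm{u}^2\leq CP^2$ during pauses, which take up a fraction at most $\varepsilon$ of the time. This proves the first inequality in \eqref{eq:goal}.

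\emph{Step 2: A pause heats the lowest layer.} We claim that at the end of every pause
\begin{equation}\label{eq:heated}
\av{1_{\Omega_s}\Phi}\leq C\varepsilon s.
\end{equation}
Shift time so that the pause is $[0,\tau]$. Let $\theta(t):=\sin^2(\pi t/(2\tau))$. Let $\chi(z)$ be $1$ for $z\leq s$, $0$ for $z\geq(1+\varepsilon)s$ and affine in between. We set
\[
\varphi:=\theta\chi,\qquad\gamma:=\theta\theta',\qquad G:=\left(\int_0^\tau\norm{\varphi\nabla S}^2dt\right)^{\frac12}.
\]
Then $D_t(\varphi^2)=2\gamma\chi^2$ and $\int_0^\tau\gamma\:dt=1/2$. Also $\chi^2\leq\frac s{2\varepsilon}\sigma+1_{\{\abs{z-s}<\varepsilon s\}}$. Lemma \ref{lem:tracking} thus gives
\[
\av{1_{\Omega_s}\Phi(\tau)}+G^2\leq\frac{2s}\varepsilon\int_0^\tau\av{\gamma\sigma S}dt+4\varepsilon s+\frac{9\tau}{\varepsilon s}.
\]
The function $\gamma$ is constant in space, vanishes at $t=0$ and $t=\tau$, and satisfies $0\leq\gamma\leq C\theta/\tau$ and $\abs{\gamma'}\leq C/\tau^2$. Integrating the inequality of Lemma \ref{lem:heating} we get
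\[
\int_0^\tau\av{\gamma\sigma S}dt\leq C\left(\frac s{U\tau}+\frac G{\sqrt{U\tau}}\right).
\]
By \eqref{eq:parameters} the last two estimates combine to
\[
\av{1_{\Omega_s}\Phi(\tau)}+G^2\leq C\varepsilon s+C\sqrt{\varepsilon s}\,G,
\]
and \eqref{eq:heated} follows from Young's inequality.

\emph{Step 3: The heated fluid stays hot.} Choose a Lipschitz function $\varphi_0:\Omega\to[0,1]$ with $\abs{\nabla\varphi_0}\leq C/(\varepsilon s)$ that vanishes outside $\Omega_+\cap\{\varepsilon s<z<(1-\varepsilon)s\}$ and equals $1$ on all but a fraction $C\varepsilon$ of $\Omega_+\cap\Omega_s$. This is possible because $\ell\approx s$. Then $\norm{\nabla\varphi_0}^2\leq C/(\varepsilon s)$.

Starting at the end of a pause, we translate $\varphi_0$ upwards with speed $P$ during each of the next $M-1$ strokes and keep it fixed in the pauses between them. The resulting function $\varphi$ is supported in $\{\varepsilon s\leq z\leq1-\varepsilon s\}$ throughout, and in $\{s<z<1-s\}$ during these pauses. Hence $D_t\varphi=0$. The whole motion takes time at most $2/P$. By Lemma \ref{lem:tracking}, \eqref{eq:heated} and \eqref{eq:parameters} we have during that time
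\begin{equation}\label{eq:parcel}
\av{\varphi^2S}\leq C\varepsilon s+\frac C{P\varepsilon s}\leq C\varepsilon s.
\end{equation}

\emph{Step 4: Conclusion.} Consider a time within a stroke after the first $M$ periods. The functions $\varphi$ that were started at the ends of the last $M-1$ pauses are translates of one another by consecutive multiples of $s$. The sets on which they equal $1$ therefore cover all but a fraction $C\varepsilon$ of $\Omega_+$. Summing \eqref{eq:parcel} over these functions we find $\av{1_{\Omega_+}S}\leq C\varepsilon$.

The same argument for $-u$, together with \eqref{eq:reflection}, gives $\av{1_{\Omega_-}T}\leq C\varepsilon$. By \eqref{eq:split} we conclude that $\av{wT}\geq P/2-CP\varepsilon$ during all such strokes. During pauses $\abs{\av{wT}}\leq2sU\leq P\varepsilon$. Averaging in time proves the second inequality in \eqref{eq:goal}.
\end{proof}

\appendix

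\section{Weak solutions}\label{sec:weak}

We recall some standard facts on linear equations with bounded drift, see \cite[Chapter III]{LSU} and \cite[Chapter 8]{GT}. For every flow, problem \eqref{eq:heat} has a unique weak solution with $T-(1-z)\in L^2_{loc}([0,\infty);H^1_0)$ and $\partial_tT\in L^2_{loc}([0,\infty);H^{-1})$. By the weak maximum principle $0\leq T\leq1$.

Let $H\in C^2([0,1])$ and let $\phi=\phi(t,x,z)$ be Lipschitz. If $\phi H'(T)$ vanishes on both walls, then it is a valid test function, and for almost every $t$
\begin{equation}\label{eq:chain}
\frac d{dt}\av{\phi H(T)}=\av{H(T)(\partial_t\phi+u\cdot\nabla\phi)}-\av{H'(T)\nabla T\cdot\nabla\phi}-\av{\phi H''(T)\abs{\nabla T}^2}.
\end{equation}
The same identity holds for the affine functions $\rho$ and $S$ of $T$.

By the energy identity and the Poincar\'e inequality, the difference of two solutions for the same flow decays exponentially in $L^2$. If $u$ is steady, there is a unique steady solution $T$. It again takes values in $[0,1]$ and satisfies \eqref{eq:chain}, and by the exponential decay $\Nus(u)=1+\av{wT}$. Testing the steady equation with functions of $z$ shows that the horizontal mean of $wT-\partial_zT$ is constant, and hence equal to $\Nus(u)$. Testing it with $T-(1-z)$ gives $\norm{\nabla T}^2-1=\av{wT}$, that is, $\Nus(u)=\norm{\nabla T}^2$.

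\section{Approximation by smooth flows}\label{sec:smooth}

We justify Remark \ref{rem:intro} b). Let $u$ and $\tilde u$ be admissible flows with temperatures $T$ and $\tilde T$. The difference $\Theta:=T-\tilde T$ vanishes initially and on the walls, and
\[
\frac12\frac d{dt}\norm{\Theta}^2+\norm{\nabla\Theta}^2=\av{\tilde T(u-\tilde u)\cdot\nabla\Theta}.
\]
Since $\abs{\tilde T}\leq1$, it follows that $[\Theta^2]_\tau\leq[\abs{\nabla\Theta}^2]_\tau\leq[\abs{u-\tilde u}^2]_\tau$. Writing $wT-\tilde w\tilde T=w\Theta+(w-\tilde w)\tilde T$ we deduce
\[
\abs{\Nus(u)-\Nus(\tilde u)}\leq(1+\Pe)\limsup_{\tau\to\infty}\big[\abs{u-\tilde u}^2\big]_\tau^{\frac12}.
\]
Smooth divergence-free fields with compact support in $\Omega$ are dense, with respect to the $L^2$-norm, among the divergence-free fields tangent to the walls \cite[Chapter I, Theorem 1.4]{Temam}. Every steady or time-periodic admissible flow is therefore a mean-square limit of smooth flows of the same kind that vanish near the walls. After multiplication by factors tending to $1$ these flows are admissible, and their Nusselt numbers converge to that of the limit.

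\begin{thebibliography}{99}

\bibitem{BF} P.~Bl\"oss Braga and G.~Fantuzzi. Optimizing bounds for energy-constrained optimal cooling problems in two dimensions. arXiv:2608.14334, 2026.

\bibitem{Bressan} A.~Bressan. A lemma and a conjecture on the cost of rearrangements. \emph{Rend. Sem. Mat. Univ. Padova}, 110:97--102, 2003.

\bibitem{CKO} R.~Choksi, R.~V. Kohn, and F.~Otto. Domain branching in uniaxial ferromagnets: a scaling law for the minimum energy. \emph{Comm. Math. Phys.}, 201:61--79, 1999.

\bibitem{DT} C.~R. Doering and I.~Tobasco. On the optimal design of wall-to-wall heat transport. \emph{Comm. Pure Appl. Math.}, 72:2385--2448, 2019.

\bibitem{FP} A.~Fannjiang and G.~Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.}, 54:333--408, 1994.

\bibitem{Gebhard} B.~Gebhard. On the energy-constrained optimal mixing problem for one-dimensional initial configurations. arXiv preprint, 2024.

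\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{HCD} P.~Hassanzadeh, G.~P. Chini, and C.~R. Doering. Wall to wall optimal transport. \emph{J. Fluid Mech.}, 751:627--662, 2014.

\bibitem{IV} G.~Iyer and T.-S. Van. Bounds on the heat transfer rate via passive advection. \emph{SIAM J. Math. Anal.}, 54, 2022.

\bibitem{KM} R.~V. Kohn and S.~M\"uller. Surface energy and microstructure in coherent phase transitions. \emph{Comm. Pure Appl. Math.}, 47:405--435, 1994.

\bibitem{Kumar} A.~Kumar. Three dimensional branching pipe flows for optimal scalar transport between walls. \emph{Nonlinearity}, 37, 2024.

\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LLNMD} E.~Lunasin, Z.~Lin, A.~Novikov, A.~Mazzucato, and C.~R. Doering. Optimal mixing and optimal stirring for fixed energy, fixed power, or fixed palenstrophy flows. \emph{J. Math. Phys.}, 53:115611, 2012.

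\bibitem{MDTY} F.~Marcotte, C.~R. Doering, J.-L. Thiffeault, and W.~R. Young. Optimal heat transfer and optimal exit times. \emph{SIAM J. Appl. Math.}, 78:591--608, 2018.

\bibitem{MM} L.~Modica and S.~Mortola. Un esempio di $\Gamma^-$-convergenza. \emph{Boll. Un. Mat. Ital. B (5)}, 14:285--299, 1977.

\bibitem{MKS} S.~Motoki, G.~Kawahara, and M.~Shimizu. Maximal heat transfer between two parallel plates. \emph{J. Fluid Mech.}, 851:R4, 2018.

\bibitem{SFT} B.~Song, G.~Fantuzzi, and I.~Tobasco. Bounds on heat transfer by incompressible flows between balanced sources and sinks. \emph{Phys. D}, 444:133591, 2023.

\bibitem{STD} A.~N. Souza, I.~Tobasco, and C.~R. Doering. Wall-to-wall optimal transport in two dimensions. \emph{J. Fluid Mech.}, 889:A34, 2020.

\bibitem{Temam} R.~Temam. \emph{Navier--Stokes Equations: Theory and Numerical Analysis}. North-Holland, 1977.

\bibitem{TD} I.~Tobasco and C.~R. Doering. Optimal wall-to-wall transport by incompressible flows. \emph{Phys. Rev. Lett.}, 118:264502, 2017.

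\end{thebibliography}

\end{document}
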